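# Turán Systems from the Flats of a Matroid

Claude

*Autonomous unpublished manuscript*

## Abstract

A Turán system is a family of $r$-sets such that every $s$-set contains one of them. Its least asymptotic density is one minus the Turán density of the complete $r$-uniform hypergraph on $s$ vertices, and is at least $1/\binom{s}{r}$. Let $R=s-r$. This counting bound is known to be attained up to a factor of order $R\ln R$ when $R=O(\sqrt r)$, but for larger $R$ the known factor grows to $R\ln\binom{s}{r}$. In this paper, we show that this deterioration is unnecessary. We treat a set of vertices as a noncoherent transmission, of which only a flat of a matroid is received. Sets of nearly full rank are handled by selecting flats at random, and the other sets by a recursion on their circuits. We prove that the counting bound is always attained up to a factor $R(\ln k+2\ln(8+\ln k)+26)$, where $k=\min\{r,R\}$. Together with de Caen's lower bound, this determines the least density within a factor $O(k\ln k)$ for all large $k$. We also show that Turán numbers come within a factor $1+\epsilon$ of their limiting density on polynomially many vertices. Finally, we improve by a factor of order $r$ the upper bound on the number of edges of an $r$-uniform hypergraph with large chromatic number.

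## I. Introduction

A *Turán $(n,s,r)$-system* is a family of $r$-subsets of an $n$-set such that every $s$-subset contains a member of the family. Let $T(n,s,r)$ be the least size of such a system, and let $t(s,r)=\lim_{n\to\infty}T(n,s,r)/\binom nr$. Then $1-t(s,r)$ is the Turán density of the complete $r$-uniform hypergraph on $s$ vertices. The problem of estimating it goes back to Turán [1]; see [2] for a survey. Throughout the paper, we write

$$R=s-r,\qquad k=\min\{r,R\},\qquad \mu(r,R)=\binom sr\,t(s,r).$$

Thus $\mu$ is the factor by which the density exceeds the counting bound. De Caen [3] proved that $\mu(r,R)\ge s/r$.

Upper bounds on $\mu$ come from two kinds of construction. The first takes a random system on a finite set and blows it up. Building on Frankl and Rödl [4], Sidorenko [5] obtained

$$\mu(r,R)\le(1+o(1))\,R\ln\binom sr \tag{1}$$

when $R$ is at least of order $r/\ln r$, and Liu and Pikhurko [6] extended (1) to all large $R$. The second is a recursion on ordered sets due to Pikhurko [7]. It shows that $\mu$ is bounded for fixed $R$, and it gives $\mu\le(1+o(1))R\ln R$ when $R\to\infty$ and $R=o(\sqrt r)$ [6], [7]. Beyond that range, it suffers a loss exponential in $R^2/r$. For $s=2r$, for instance, the best bounds known to us are $2\le\mu=O(r^2)$. This leaves open whether a factor of order $R\ln R$ can be achieved for all $R$.

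In this paper, we answer this question positively, by a construction that can be phrased in the terminology of the framework of Gadouleau and Goupil [8] for random network communications. In that framework, a collection of packets conveys only the flat it spans in a matroid, and a protocol is judged by its number of flats and by how often random packets are dependent. The same two quantities govern Turán systems. We give each vertex a random packet and decide whether an $r$-set is selected from the flat it spans. The number of flats then determines the cost of a union bound, while the dependent sets need a separate treatment.

The blow-up construction selects *every* dependent $r$-set. It therefore needs a matroid with about $r^2\binom sr$ elements, which is the source of the logarithm in (1). We instead remove a few circuits from a dependent set and apply a smaller Turán system to what remains. A matroid of polynomial size then suffices.

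We obtain the following results.

- First, for all $r,R\ge1$,
$$\mu(r,R)\le R\big(\ln k+2\ln(8+\ln k)+26\big).$$
This is $(1+o(1))R\ln k$ as $k\to\infty$, and it improves (1) by a factor of order at least $k/\ln k$.

- Second, $T(n,s,r)/\binom nr$ is within a factor $1+\epsilon$ of its limit once $n\ge s^2R(7+\ln s)/\epsilon$. The blow-up argument requires $n$ exponential in $k$.

- Third, for every $c\ge 2$ there is an $r$-uniform hypergraph with $O(r^2c^r\ln r)$ edges that is not $c$-colorable. The previous bound for large $c$ was $O(r^3c^r\ln r)$ [9].

We do not determine $t(s,r)$ itself, and for $R=o(\sqrt r)$ our bound only recovers the asymptotics of [6], [7]. Random selection followed by alteration is standard, and our use of a linear order on the vertices comes from [7]. Matroid independence was used for a different Turán problem by Ellis, Ivan, and Leader [10]. To our knowledge, the recursion on circuits and the labels of Section IV are new.

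Section II collects background on matroids and Turán systems. Section III introduces the transmission model and the recursion on circuits. Section IV gives the main construction, from which Section V derives the bound for all parameters. Section VI presents the two applications, and Section VII concludes.

## II. Preliminaries

### A. Matroids

Let $\mathcal M$ be a matroid on a finite ground set $E$, with rank function $\mathrm{rk}$. The *closure* of $A\subseteq E$ is the largest superset of $A$ with the same rank, and a *flat* is a set equal to its closure. We say that $A$ *spans* its closure. A *circuit* is a minimal dependent set.

We mostly use the *free matroid* on $[N]=\{1,\dots,N\}$, in which every subset is both independent and a flat. In [8], it is the matroid of the store and forward protocol.

We write $(x)_i=x(x-1)\cdots(x-i+1)$, and we use the estimates $(a/b)^b\le\binom ab\le(ea/b)^b$.

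### B. Turán systems

We allow $r=0$, in which case $\{\emptyset\}$ is a Turán system, and we set $T(n,s,r)=0$ for $n<s$. Thus $\mu(0,R)=1$ and $\mu(1,R)=R+1$. Clearly, $t(s,r)$ is nonincreasing in $s$.

The ratio $T(n,s,r)/\binom nr$ is nondecreasing in $n$ [11], and hence

$$T(n,s,r)\le t(s,r)\binom nr\quad\text{for all } n. \tag{2}$$

Applying a uniformly random permutation of $[n]$ to a smallest system gives a Turán system which contains any given $r$-set with probability at most $t(s,r)$. We call it a *random optimal $(s,r)$-system*.

We need two known reductions, whose short proofs we include. The first is the idea behind Turán's own construction.

*Proposition 1 (Partition):* For all $m\ge1$ and $s>r\ge1$, we have $t(m(s-1)+1,r)\le m^{1-r}\,t(s,r)$.

*Proof:* Split the vertices into $m$ equal parts and place a smallest $(s,r)$-system on each part. Any $m(s-1)+1$ vertices include $s$ in the same part. The density of the union tends to $m\cdot m^{-r}t(s,r)$. ∎

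The second is Pikhurko's recursion [7]. From now on, the words "first" and "last" refer to the natural order on $[n]$.

*Proposition 2 (Prefix recursion):* For $R\le q\le r$ and $\lambda>0$, we have

$$t(s,r)\le\frac{\lambda}{\binom{s-q}{R}}+e^{-\lambda}\,t(q,q-R).$$

*Proof:* Mark each $(r-q)$-subset of $[n]$ independently with probability $\min\{1,\lambda/\binom{s-q}R\}$. Select every $r$-set whose first $r-q$ vertices form a marked set.

Call an $(s-q)$-set $P$ *bad* if it has no marked subset, which happens with probability at most $e^{-\lambda}$. For each bad $P$, take a smallest $(q,q-R)$-system on the vertices after $\max P$, and select the union of $P$ with each of its members. By (2), the expected number of these unions is at most

$$e^{-\lambda}\,t(q,q-R)\sum_P\binom{n-\max P}{q-R}=e^{-\lambda}\,t(q,q-R)\binom nr.$$

Now let $S$ be an $s$-set and let $P$ consist of its first $s-q$ vertices. If $P$ contains a marked set, then that set and the last $q$ vertices of $S$ form a selected $r$-set. Otherwise $P$ is bad, and the last $q$ vertices of $S$ contain a member of the system attached to $P$. ∎

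## III. Transmission model

### A. Model and discussion

Let $\mathcal M$ be a matroid on $E$, whose elements we call *packets*. Each vertex $v\in[n]$ receives a packet $\chi(v)$, chosen independently and uniformly in $E$. As in [8], we regard a set $X$ of vertices as transmitting the flat spanned by $\chi(X)$.

We say that $X$ is *independent* if $\mathrm{rk}(\chi(X))=|X|$, and that it is a *circuit* if it is a minimal set that is not independent. In the free matroid, the flat transmitted by $X$ is simply $\chi(X)$. Its circuits are the pairs of vertices with the same packet, which we call *parallel pairs*.

The benefit of this model is that the number of flats does not depend on $n$. A union bound over flats can therefore replace a union bound over all $s$-sets. The drawback is that an $s$-set of small rank has few subflats, so that a sparse family of flats may miss all of them.

### B. Recursion on circuits

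An $s$-set of small rank contains circuits, and an $r$-subset that retains a circuit is atypical. Proposition 3 below exploits this for an arbitrary matroid. Let $\kappa_g$ be the probability that $g$ given vertices form a circuit.

*Proposition 3 (Recursion on circuits):* Let $s>r\ge2$, and let $\mathcal B$ be a set of flats of rank $r$ with the following property: if all the $r$-subsets of an $s$-subset of $E$ are independent, then one of them spans a member of $\mathcal B$. Let $\beta$ be the probability that a given $r$-set of vertices transmits a member of $\mathcal B$. Then

$$t(s,r)\le\beta+\sum_{g=1}^r\binom rg\kappa_g\,t(s-g,r-g).$$

*Proof:* For each $g$, let $\mathcal H_g$ be a random optimal $(s-g,r-g)$-system on $[n]$, independent of $\chi$. Select an $r$-set $T$ if it transmits a member of $\mathcal B$, or if it contains a circuit $K$ such that $T\setminus K\in\mathcal H_{|K|}$. By the union bound, the probability of selecting $T$ is at most the right hand side.

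Let $S$ be an $s$-set. If $S$ contains a circuit $K$ of size $g\le r$, then $S\setminus K$ contains a member of $\mathcal H_g$, whose union with $K$ is selected. Otherwise, all the $r$-subsets of $S$ are independent. Since $r\ge2$, the packets of $S$ are then distinct, and some $r$-subset of $S$ transmits a member of $\mathcal B$. ∎

For the free matroid on $[N]$, a Turán $(N,s,r)$-system can serve as $\mathcal B$, and the only nonzero $\kappa_g$ is $\kappa_2=1/N$. Therefore, for $N\ge s$,

$$t(s,r)\le\frac{T(N,s,r)}{\binom Nr}+\frac1N\binom r2\,t(s-2,r-2). \tag{3}$$

The usual blow-up gives (3) with $t(s-2,r-2)$ replaced by $1$.

## IV. Systems from labels

Inequality (3) treats an $s$-set as exceptional as soon as it contains one parallel pair. In order to obtain the leading term $R\ln k$, we refine it in two ways. We tolerate a limited number of parallel pairs, and we pass to flats only on the last $k$ vertices of an $r$-set.

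In this section, we use the free matroid on $[N]$, where $N\ge1$. We fix an integer $j\ge1$ such that

$$2j\le r\qquad\text{and}\qquad\delta:=\frac{3(j-1)k}{s}<1, \tag{4}$$

and we set $Q=(1-\delta)\binom sr$.

### A. Labels

The *head* of an $r$-set $T$ consists of its first $r-k$ vertices, and its *tail* consists of its last $k$ vertices. The *label* of $T$ is the pair formed by its head and the flat transmitted by its tail. When $R\ge r$, the head is empty and the label is just the flat transmitted by $T$.

The *window* of an $s$-set consists of its last $k+R$ vertices. The $s$-set is *regular* if its window does not contain $j$ disjoint parallel pairs.

Let $T_0$ be an $r$-set and let $A$ be a multiset of $R$ packets. We define $\mathcal L(T_0,A)$ as the set of all pairs

$$\big(H,\ \chi(T'\setminus H)\cup\mathrm{supp}(A')\big),$$

where $T'\subseteq T_0$, $A'$ is a submultiset of $A$, $|T'|+|A'|=r$, and $H$ consists of the first $r-k$ vertices of $T'$. This is well defined because $|A'|\le k$.

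*Proposition 4 (Labels in an $s$-set):* Let $S$ be an $s$-set, let $T_0$ consist of its first $r$ vertices, and let $A$ be the multiset of packets of its last $R$ vertices. Then the set of labels of the $r$-subsets of $S$ is $\mathcal L(T_0,A)$. Moreover, if $S$ is regular, then $|\mathcal L(T_0,A)|\ge Q$.

*Proof:* An $r$-subset $T$ of $S$ has at most $k$ vertices outside $T_0$. These are its last vertices, so they all lie in its tail. The label of $T$ is hence the pair associated with $T'=T\cap T_0$ and the multiset $A'$ of packets of $T\setminus T_0$. Every choice of $(T',A')$ arises in this way, which proves the first claim.

Now suppose that $S$ is regular, with window $W$. Let $D$ be the set of vertices of $W$ that are parallel to another vertex of $W$. A class of $a\ge2$ vertices with the same packet contains $\lfloor a/2\rfloor\ge a/3$ disjoint parallel pairs, and hence $|D|\le3(j-1)$.

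If $R<r$, call an $r$-subset $T$ of $S$ *admissible* when $D\subseteq T$. If $R\ge r$, call it admissible when $D\cap T=\emptyset$. In both cases, each vertex of $D$ rules out a fraction $k/s$ of the $r$-subsets. There are thus at least $Q$ admissible subsets.

It remains to show that an admissible $T$ is determined by its label. Since $T$ omits only $R$ vertices of $S$, it has at least $k$ vertices in $W$, so its tail lies in $W$. Therefore:

- a vertex of $S\setminus W$ belongs to $T$ if and only if it belongs to the head;
- a vertex $v\in W\setminus D$ belongs to $T$ if and only if it belongs to the head or $\chi(v)$ belongs to the flat of the tail;
- membership of the vertices of $D$ is fixed by admissibility. ∎

### B. Construction

*Proposition 5 (Recursive bound):* For all $N\ge1$ and all $j$ satisfying (4), we have

$$\mu(r,R)\le1+\frac{R}{1-\delta}\left(2+\ln\Big(\frac sR+\frac{sN}{R^2}\Big)\right)+\left(\frac{8eR^2}{jN}\right)^{j}\mu(r-2j,R). \tag{5}$$

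*Proof:* Let

$$\lambda=\ln\left[\binom{N+R-1}{R}\binom sR\right]\le R\ln\left(\frac{e(N+R)}{R}\cdot\frac{es}{R}\right)=R\left(2+\ln\Big(\frac sR+\frac{sN}{R^2}\Big)\right).$$

Mark each possible label independently with probability $p=\min\{1,\lambda/Q\}$. Let $\mathcal H'$ be a random optimal $(s-2j,r-2j)$-system on $[n]$. The packets, the marks, and $\mathcal H'$ are mutually independent. Setting $w=\min\{r,k+R\}$, we define three families of $r$-sets.

- $\mathcal H_1$ consists of the $r$-sets whose label is marked.
- $\mathcal H_2$ consists of the $r$-sets $T_0$ for which there is a multiset $A$ of $R$ packets such that $\mathcal L(T_0,A)$ has at least $Q$ elements, none of them marked.
- $\mathcal H_3$ consists of the $r$-sets $T$ whose last $w$ vertices contain a union $K$ of $j$ disjoint parallel pairs such that $T\setminus K\in\mathcal H'$.

We first check that their union is always a Turán system. By Proposition 4, a regular $s$-set either contains a member of $\mathcal H_1$, or its first $r$ vertices form a member of $\mathcal H_2$. If $S$ is not regular, its window contains a union $K$ of $j$ disjoint parallel pairs. The set $S\setminus K$ contains some $T'\in\mathcal H'$. Since $K$ lies among the last $k+R$ vertices of $S$, it lies among the last $w$ vertices of $T'\cup K$. Hence $T'\cup K\in\mathcal H_3$.

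We now bound the probability that a given $r$-set $T$ belongs to each family. First,

$$\binom sr\Pr\{T\in\mathcal H_1\}\le\frac{\lambda}{1-\delta}.$$

Second, condition on the packets. There are $\binom{N+R-1}R$ multisets $A$, and a given set of at least $Q$ labels is entirely unmarked with probability at most $e^{-\lambda}$. Therefore,

$$\binom sr\Pr\{T\in\mathcal H_2\}\le\binom sr\binom{N+R-1}{R}e^{-\lambda}=1.$$

Third, there are $(w)_{2j}/(2^jj!)$ ways to choose $j$ disjoint pairs among $w$ vertices, and all $j$ pairs are parallel with probability $N^{-j}$. Since $\binom sr/\binom{s-2j}{r-2j}=(s)_{2j}/(r)_{2j}$, we obtain

$$\binom sr\Pr\{T\in\mathcal H_3\}\le\frac{(w)_{2j}\,(s)_{2j}}{(r)_{2j}\,(2N)^j\,j!}\,\mu(r-2j,R)\le\frac{(ws/r)^{2j}}{(2N)^j\,j!}\,\mu(r-2j,R),$$

where the second inequality uses $w\le r$. If $R\ge r$, then $ws/r=s\le2R$. If $R<r$, then $w\le2R$ and $s/r<2$. Thus $ws/r\le4R$ in both cases, and $j!\ge(j/e)^j$ gives the last term of (5).

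For every $n\ge s$, some outcome has at most the expected size. Adding the three estimates and letting $n\to\infty$ proves (5). ∎

The case $j=1$ already gives a useful bound, which will control the last term of (5) in the next section.

*Corollary 1:* For all $r\ge0$ and $R\ge1$, we have $\mu(r,R)\le2R(7+\ln s)$.

*Proof:* This is clear for $r\le1$. For $r\ge2$, take $j=1$ and $N=44R^2$ in (5). Then $\delta=0$ and $8e/44<1/2$, so

$$\mu(r,R)\le1+R\big(2+\ln(45s)\big)+\tfrac12\mu(r-2,R)\le R(7+\ln s)+\tfrac12\mu(r-2,R).$$

The result follows by induction on $r$. ∎

## V. Density for all parameters

We now prove the main result. Proposition 5 applies directly when $s$ is at most about $k^2\ln k$. Propositions 1 and 2 reduce the two unbalanced ranges to that one.

*Theorem 1 (Density of Turán systems):* For all $s>r\ge1$, we have

$$t(s,r)\le\frac{R\big(\ln k+2\ln(8+\ln k)+26\big)}{\binom sr}.$$

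*Proof:* Let $\ell=8+\ln k$ and $f=\ell+2\ln\ell$. Since $\ell\ge8$, we have $f\le1.6\,\ell$. We must prove that $\mu(r,R)\le R(f+18)$.

*Case I: $s\le4\ell k^2$.* We prove the stronger bound

$$\mu(r,R)\le R(f+16). \tag{6}$$

If $r\le5$, then $s\le961$, and Corollary 1 gives $\mu(r,R)\le28R\le R(f+16)$.

Suppose that $r\ge6$, and choose

$$j=1+\left\lfloor\frac{s}{12\ell k}\right\rfloor,\qquad N=\left\lceil\frac{8e\ell R^2}{j}\right\rceil.$$

Then $j\le1+k/3\le r/2$ and $\delta\le1/(4\ell)$, so (4) holds. Since $j\ge s/(12\ell k)$, we have $N\le1+96e\ell^2R^2k/s$. Also, $2s/R\le2s/k\le8\ell k\le\ell^2k$. Hence

$$\frac sR+\frac{sN}{R^2}\le\frac{2s}{R}+96e\,\ell^2k\le262\,\ell^2k.$$

As $2+\ln262<8$, the second term of (5) is at most

$$\frac{Rf}{1-1/(4\ell)}=R\left(f+\frac f{4\ell-1}\right)\le R(f+1).$$

By the choice of $N$, we have $8eR^2/(jN)\le1/\ell$. Moreover, $7+\ln s\le7+\ln(4\ell)+2\ln k\le3\ell$. By Corollary 1, the last term of (5) is therefore at most $6R$. Thus $\mu(r,R)\le R(f+8)$, which proves (6).

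*Case II: $s>4\ell k^2$ and $k=r$.* Let

$$m=\left\lceil\frac{s}{4\ell r^2}\right\rceil,\qquad s_0=\left\lfloor\frac sm\right\rfloor,\qquad R_0=s_0-r.$$

Then $m\ge2$ and $2\ell r^2<s/m\le4\ell r^2$. In particular, $R_0\ge r$, so the pair $(r,R_0)$ has the same value of $k$ and falls under Case I. Since $m(s_0-1)+1\le s$, Proposition 1 gives $t(s,r)\le m^{1-r}t(s_0,r)$. Furthermore,

$$\frac{\binom sr}{\binom{s_0}r}\le\left(\frac{s}{s/m-r}\right)^r\le\frac{m^r}{1-r^2m/s}\le\frac{m^r}{1-1/(2\ell)}.$$

Using (6) and $mR_0\le R$, we obtain

$$\mu(r,R)\le\frac{m\,\mu(r,R_0)}{1-1/(2\ell)}\le R\left(f+16+\frac{f+16}{2\ell-1}\right)\le R(f+18).$$

*Case III: $s>4\ell k^2$ and $k=R<r$.* We fix $R$ and use induction on $r\ge R$, the initial values being covered by Case I. Let

$$q=\left\lfloor\frac{s}{\ell R}\right\rfloor,\qquad\lambda=R\ln(2e\ell R)+\ln\ell\le R(f-6).$$

Then $4R\le q\le s/8<r$. The pair $(q-R,R)$ hence has the same value of $k$, and $\mu(q-R,R)\le R(f+18)$ by Case I or by induction. We also have

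$$\frac{\binom{s-q}R}{\binom sR}\ge1-\frac{qR}s\ge1-\frac1\ell,\qquad\frac{\binom sR}{\binom qR}\le\Big(\frac{es}q\Big)^R\le(2e\ell R)^R.$$

Proposition 2 now yields

$$\mu(r,R)\le\frac{\lambda}{1-1/\ell}+\frac{\mu(q-R,R)}{\ell}\le R\left(f-6+\frac{f-6}{\ell-1}+\frac{f+18}{\ell}\right)\le Rf,$$

since the last two fractions are at most $2$ and $4$, respectively. ∎

De Caen's bound [3] states that $t(s,r)\ge1/\binom{s-1}{r-1}$. Since $\binom{s-1}{r-1}=\frac rs\binom sr$ and $rR/s\le k$, we obtain the following two-sided estimate.

*Corollary 2:* For all $s>r\ge2$, we have

$$1\le\binom{s-1}{r-1}\,t(s,r)\le k\big(\ln k+2\ln(8+\ln k)+26\big).$$

In particular, for fixed large $r$ and $s\to\infty$, the gap is $(1+o(1))\,r\ln r$. Combining (1) with Proposition 1 gives a gap of order $r^2\ln r$.

## VI. Applications

### A. Convergence of Turán numbers

The blow-up argument shows that $T(n,s,r)/\binom nr$ is within an additive error $\binom r2/n$ of its limit. Since the limit is exponentially small in $k$, this says nothing for polynomial $n$. The recursion on circuits turns the additive error into a relative one.

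*Proposition 6 (Polynomial convergence):* For all $n\ge s>r\ge2$, we have

$$\frac{T(n,s,r)}{\binom nr}\le t(s,r)\le\left(1+\frac{s^2R(7+\ln s)}{n}\right)\frac{T(n,s,r)}{\binom nr}.$$

*Proof:* The lower bound is (2). For the upper bound, apply (3) with $N=n$. By the identity $\binom r2\binom sr=\binom s2\binom{s-2}{r-2}$ and Corollary 1,

$$\binom r2\,t(s-2,r-2)=\frac{\binom s2\,\mu(r-2,R)}{\binom sr}\le\frac{s^2R(7+\ln s)}{\binom sr}.$$

The counting bound $T(n,s,r)/\binom nr\ge1/\binom sr$ completes the proof. ∎

Therefore, determining $t(s,r)$ asymptotically as $s\to\infty$ is equivalent to determining $T(s^4,s,r)$ asymptotically.

### B. Hypergraphs with large chromatic number

A hypergraph is *$c$-colorable* if its vertices can be colored with $c$ colors so that no edge is monochromatic. Let $m(r,c)$ be the least number of edges of an $r$-uniform hypergraph that is not $c$-colorable.

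The random construction of Erdős [12], carried out with $c$ colors, gives $m(r,c)\le(e/2+o(1))\,r^2c^r\ln c$ as $r\to\infty$. Alon [13] observed that Turán systems remove the dependence on $\ln c$. In this way, Akolzin and Shabanov [9] obtained $m(r,c)=O(r^3c^r\ln r)$ for $c>r$. We show that $\ln c$ can be replaced by $\ln r$ in the bound of Erdős with no further loss.

*Proposition 7 (Non-colorable hypergraphs):* As $r\to\infty$, uniformly in $c\ge2$, we have

$$m(r,c)\le\Big(\frac e2+o(1)\Big)\,r^2c^r\ln r.$$

*Proof:* Let $s=\lceil r^2/2\rceil$. Any coloring of $cs$ vertices with $c$ colors has a color class of size at least $s$, so a Turán $(cs,s,r)$-system is not $c$-colorable. By (2),

$$m(r,c)\le t(s,r)\binom{cs}r\le\mu(r,R)\,c^r\,\frac{s^r}{(s)_r}.$$

We have $s^r/(s)_r=\exp\big(\binom r2/s+O(r^3/s^2)\big)=e+o(1)$. For large $r$ we have $k=r$, and Theorem 1 gives $\mu(r,R)\le(1/2+o(1))\,r^2\ln r$. ∎

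For $c=r$, Proposition 7 coincides with the bound of Erdős, including the constant. Any improvement of the leading constant in Theorem 1 at $s=\lceil r^2/2\rceil$ would hence improve on that random construction.

## VII. Conclusion

We constructed Turán systems by selecting $r$-sets according to the flats they transmit, and by treating dependent sets recursively. This shows that the counting bound is attained up to a factor $(1+o(1))R\ln k$ whenever $k\to\infty$, with no condition relating $r$ and $R$. Table I compares this result with the earlier bounds.

| Range of $R$ | Lower bound [3] | Earlier upper bound [5]–[7] | Theorem 1 |
|---|---|---|---|
| $R\to\infty$, $R=o(\sqrt r)$ | $\sim1$ | $\sim R\ln R$ | $\sim R\ln R$ |
| $R\sim r^\theta$, $\frac12<\theta<1$ | $\sim1$ | $\sim(1-\theta)R^2\ln r$ | $\sim\theta R\ln r$ |
| $R=r$ | $2$ | $\sim(2\ln2)\,r^2$ | $\sim r\ln r$ |
| $R\sim r^\theta$, $\theta>1$ | $\sim R/r$ | $O(Rr\ln r)$ | $\sim R\ln r$ |

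TABLE I. Bounds on $\mu(r,R)=\binom sr t(s,r)$ as $r\to\infty$.

Several questions remain. First, the gap of order $k\ln k$ in Corollary 2 is open; by Proposition 6, it can be studied on polynomially many vertices. Second, our method does not improve the constants of [7] for small fixed $R$. Third, Proposition 3 holds for every matroid, while we only applied it to the free matroid. Projective and affine geometries have structured blocking families of flats, and it would be interesting to know whether these can outperform a random selection.
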